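# A Komlós–Major–Tusnády-type theorem for the stochastic wave equation with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the one-dimensional stochastic wave equation with multiplicative Lévy white noise to the same equation with Gaussian white noise. No moments are assumed. For smooth coefficients we determine the distance between the laws of the two solutions, in the uniform norm, up to a logarithmic factor. It is an explicit function $\rho$ of the Lévy triplet. For Lipschitz coefficients the distance lies between $\rho$ and $\rho^{1/2}$, up to a logarithmic factor. This makes Delerue's normal approximation theorem quantitative, extends it to all Lévy white noises, and shows that his condition is already necessary for convergence of the solution alone.

## 1. Introduction

Let $L$ be a Lévy white noise on $\mathbb R_+\times\mathbb R$ with triplet $(b,a,\nu)$. Thus $\mathbb E e^{ixL(A)}=e^{|A|\psi(x)}$, where
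$$\psi(x)=ibx-\tfrac12ax^2+\int\big(e^{ixz}-1-ixz1_{|z|\le1}\big)\,\nu(dz).$$
Gaussian white noise $W$ has triplet $(0,1,0)$. For Lipschitz $f$, let $u^L$ be the mild solution of
$$\partial_{tt}u=\partial_{xx}u+f(u)\dot L,\qquad u(0,\cdot)=\partial_tu(0,\cdot)=0,$$
in the version that is càdlàg for the light-cone order. Fix a nondegenerate rectangle $K=[0,T]\times[x_0,x_1]$ and $\phi\in C_c^\infty(\mathbb R)$. The velocity tested against $\phi$ is (see [7, Prop. 5.6])
$$v^L(t)=\int_0^t\!\!\int u^L\phi''\,dx\,ds+\int_0^t\!\!\int\phi\, f(u^L)\,dL,\qquad t\le T.\tag{1}$$

### Known results

Delerue [7, Thm. 4.1] considered centred pure-jump noises $L_n$ with $\int z^2\nu_n(dz)=1$, and $f(0)\ne0$. He proved that $(u^{L_n},v^{L_n})\to(u^W,v^W)$ in law, in Skorokhod and $L^2$ topologies and for all test functions $\phi$, if and only if
$$\int_{|z|>\kappa}z^2\,\nu_n(dz)\to0\quad\text{for every }\kappa>0.\tag{2}$$
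His proof of necessity uses the velocity. The analogous theorem for the heat equation is due to Chong and Delerue [6], and both results descend from Asmussen and Rosiński [1].

To our knowledge, no rate of convergence in Delerue's theorem is known for nonconstant $f$. The quantitative central limit theorems in [3, 18] concern a different limit, namely large spatial averages for a fixed noise.

The closest quantitative results are for simpler models. Sums of independent variables can be coupled with Gaussian ones with an error of the order of one summand, up to logarithms. This is due to Komlós, Major and Tusnády [11], with a two-parameter version by Tusnády [16]. For ordinary stochastic differential equations with bounded Lipschitz coefficient and jumps at most $\delta$, Fournier [9, Cor. 3] obtained the pathwise error $\delta^{1/2-o(1)}$; see also Dereich [8].

### New results

For bounded random functions on the same set, put
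$$\mathcal W(X,Y)=\inf\mathbb E\big[1\wedge\|X-Y\|_\infty\big],$$
where the infimum is over all couplings. The supremum is taken over $K$ for $u$ and over $[0,T]$ for $v$. By gluing of couplings, $\mathcal W$ satisfies the triangle inequality. Write $\bar\nu(x)=\nu(|z|>x)$ and define
$$\sigma^2=a+\int_{|z|\le1}z^2\nu(dz),\qquad J=\int_0^1\min\{1,\bar\nu(x)\}\,dx,\qquad \rho=\rho(L)=|b|+|\sigma^2-1|+J.$$

**Theorem 1.** *Let $f$ be Lipschitz. There are $c,C>0$, depending only on $f,K,\phi$, such that the following hold for every Lévy white noise $L$.*

*(a) If $f(0)\neq0$, then $\mathcal W(u^L,u^W)\ge c\min\{\rho,1\}$.*

*(b) If $f\in C^4$, its derivatives of orders $1$ to $4$ are bounded, and $0<\rho\le1$, then*
$$\mathcal W\big((u^L,v^L),(u^W,v^W)\big)\le C\rho\log^{10}(e/\rho).$$

*(c) For every Lipschitz $f$ and $0<\rho\le1$,*
$$\mathcal W\big((u^L,v^L),(u^W,v^W)\big)\le C\rho^{1/2}\log^{3/2}(e/\rho).$$

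The function $f$ may be unbounded and may have zeros.

**Corollary 2.** *Let $f$ be Lipschitz with $f(0)\ne0$, and let $L_n$ be arbitrary Lévy white noises. The following are equivalent:*

1. *$\rho(L_n)\to0$;*
2. *$u^{L_n}\to u^W$ in law in the Skorokhod topology of [7] on $K$;*
3. *$\mathcal W((u^{L_n},v^{L_n}),(u^W,v^W))\to0$ for every $\phi$.*

*For the noises considered in [7], the first condition is equivalent to (2).*

For example, the normalized jumps of size at most $\varepsilon$ of an $\alpha$-stable noise have $\rho\asymp\varepsilon^{\alpha/2}$. Under the hypotheses of (a) and (b), the distance is therefore $\varepsilon^{\alpha/2}$ up to logarithms.

Normalized Poisson noise of intensity $n$ has $\rho=n^{-1/2}$. This example shows that some diverging factor is needed in (b), even for constant $f\ne0$. Take $n$ disjoint light-cone rectangles of area $c/n$ in $K$. With high probability one of them contains at least $c'\log n/\log\log n$ Poisson points, whereas all their Gaussian masses are $O(\sqrt{\log n/n})$.

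We have not optimized the logarithmic powers. We do not know whether (b) holds for every Lipschitz $f$.

### Method

The main work is (b). We replace the jumps, one scale at a time, by Gaussian-distributed jumps at Poisson locations. The error of one replacement contains three derivatives of the test function, but only one is controlled. Proposition 6 removes the other two at logarithmic cost. It requires the gradients of the solution map to be small in a dyadic factorization norm, which is proved in Proposition 7.

The light-cone martingale structure is that of [4, 7], and the lattice scheme is of the type studied in [17]. Factorization norms for rectangles come from discrepancy theory [13]. Integration by parts was used for strong approximation by Chatterjee [5], and Lemma 5 uses Gaussian covariance interpolation as in [10]. The proof of (c) adapts the block couplings of [8, 9].

Throughout, $\|\cdot\|_k$ with $k<\infty$ is the $L^k(\Omega)$ norm, and $|||X|||=(\mathbb E\|X\|_\infty^2)^{1/2}$.

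## 2. Reduction to a lattice problem

### Light-cone coordinates

Choose $T_0$ so that $\{|t|+|x|<T_0\}$ contains $K$ and $[0,T]\times\operatorname{supp}\phi$. Map this diamond onto the unit square by
$$q=\frac1{2T_0}\,(T_0+t-x,\;T_0+t+x).$$
Lebesgue measure on $\{t\ge0\}$ becomes $\mu(dq)=2T_0^2\,1_{q_1+q_2\ge1}\,dq$. From now on we write $f$ for $f/2$. Choose $\varphi\in C_c^\infty((0,1)^2)$ equal to $2\phi(x)$ for $0\le t\le T$. The equation becomes the first identity below, and the second defines $V$:
$$u(r)=\int_{[0,r]}f(u(q-))\,L(dq),\qquad V(\tau)=\int_{q_1+q_2\le\tau}\varphi(q)f(u(q-))\,L(dq).$$
Here $u(q-)$ is the limit from the strict lower left. By (1), it suffices to prove the upper bounds for $X^L=(u,V)$, with suprema over $[0,1]^2$ and $[0,2]$.

We use standard facts about two-parameter integrals [4, 7]. Integrands $Y$ are predictable for the filtration generated by the noise in the rectangles $[0,r]$. They are then also predictable for the one-parameter filtrations indexed by $q_1$, $q_2$ and $q_1+q_2$. The corresponding integrals agree, because they agree for simple integrands.

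For centred square-integrable $L$, the field $\int_{[0,r]}Y\,dL$ has a right-continuous version with quadrant limits. At a jump $(q,z)$ of $L$, its increments over rectangles shrinking to $q$ tend to $Y(q)z$. Cairoli's inequality states that
$$\Big\|\sup_r\Big|\int_{[0,r]}Y\,dL\Big|\Big\|_k\le4\Big\|\int Y\,dL\Big\|_k,\qquad k\ge2.$$

Suppose that $L$ has bounded jumps and that $w$ is adapted and càdlàg with $|||w|||<\infty$. Picard iteration and Gronwall's lemma in $r_1$ give a unique solution of $u=w+\int f(u_-)\,dL$. For two forcing terms $w,w'$,
$$|||u|||\le C(1+|||w|||),\qquad |||u-u'|||\le C|||w-w'|||.\tag{3}$$
The constant is uniform when the mean and variance of $L$ per unit area are bounded.

Further atoms $z_j$ at points $q^j$ can be inserted in increasing order of their first coordinates. At step $j$, add $z_jf(u^{(j-1)}(q^j-))1_{r\ge q^j}$ to $w$. This leaves the solution unchanged to the left of $q^j$. By (3) and Doob's inequality,
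$$|||X^{(j)}-X^{(j-1)}|||\le C|z_j|\,\big(1+|||u^{(j-1)}|||\big).\tag{4}$$
Conditioning on the finitely many jumps larger than $1$ and inserting them in this way gives the solution for a general triplet (see also [2]).

### Removing large jumps

If $0<\delta<1$ and $2J\le\delta$, monotonicity of $\bar\nu$ gives
$$\bar\nu(\delta)\le\tfrac12,\qquad\bar\nu(1)\le J,\qquad\int_{\delta<|z|\le1}|z|\,\nu(dz)\le\delta\bar\nu(\delta)+\int_\delta^1\bar\nu(x)\,dx\le J.\tag{5}$$
Call a noise a *$\delta$-noise* if it is centred, has variance at most $2$ per unit area, and has jumps of size at most $\delta$. Since $\mathcal W\le1$, we may assume in (b) and (c) that $\rho$ is small.

**Lemma 3.** *Put $\delta=2\rho$. Let $L^0$ consist of the Gaussian part of $L$ and its compensated jumps of size at most $\delta$, and let $\sigma_0^2$ be its variance. Then $L^0$ is a $\delta$-noise, and*
$$\mathcal W(X^L,X^{L^0})+\mathcal W(X^{\sigma_0W},X^W)\le C\rho.$$

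*Proof.* By (5), $|\sigma_0^2-1|\le\rho$. Also, $L$ is the sum of $L^0$, a drift $b'\mu$ with $|b'|\le\rho$, and the jumps larger than $\delta$. By (3) and Doob's inequality, removing the drift or changing $\sigma_0$ to $1$ costs at most $C\rho$.

A jump larger than $1$ occurs with probability at most $CJ$. Given the jumps $z_1,\dots,z_k$ with sizes in $(\delta,1]$, (4) bounds their effect by $C^{k+1}\sum_j|z_j|$. The number $k$ is Poisson with bounded mean. Hence the expectation of this bound is at most $C\int_{\delta<|z|\le1}|z|\nu(dz)\le CJ$. ∎

### The lattice scheme

Let $N=2^n$ be large and $I=\{0,\dots,N-1\}^2$. For $p\in I$ let $C_p$ be the cell $p/N+(0,1/N]^2$, and put $\mu_p=\mu(C_p)\le CN^{-2}$. Write $p<r$ if $p_1<r_1$ and $p_2<r_2$. For $\xi\in\mathbb R^I$ define
$$U_r=\sum_{p<r}y_p\xi_p,\qquad y_r=f(U_r),\qquad M_l=\sum_{p_1+p_2<l}\varphi_py_p\xi_p,$$
where $r\in\{0,\dots,N\}^2$, $0\le l\le2N$ and $\varphi_r=\varphi(r/N)$. Set $\Phi(\xi)=(U,M)\in\mathbb R^d$, where $d\le CN^2$.

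**Lemma 4.** *Let $L$ be a $\delta$-noise, $N\le\delta^{-2}$ and $\xi_p=L(C_p)$. Then $\|\max_p|y_p|\|_2\le C$ and*
$$\mathbb E\sup_r|u(r)-U_{\lfloor Nr\rfloor}|+\mathbb E\sup_\tau|V(\tau)-M_{\lfloor N\tau\rfloor}|\le CN^{-1/2}\log N.$$

*Proof.* Define $\bar u,\bar V$ like $u,V$, but with the integrands $y_p$ and $\varphi_py_p$ on $C_p$. Then $\bar u(p/N)=U_p$. The isometry and the inequalities of Gronwall and Cairoli give $|||\bar u|||\le C$. Hence $\mathbb E|\bar u(q)-U_p|^2\le C/N$ for $q\in C_p$. Applying the same tools and Doob's inequality to the differences gives
$$|||u-\bar u|||+|||V-\bar V|||\le CN^{-1/2}.$$

Call a row, column or antidiagonal of cells a *line*. Each of $\bar u(r)-U_{\lfloor Nr\rfloor}$ and $\bar V(\tau)-M_{\lfloor N\tau\rfloor}$ is a signed sum of at most three partial integrals over single lines.

On a line $\Lambda$, the weights $(y_p)_{p\in\Lambda}$ are independent of the noise in $\Lambda$. For deterministic $|h|\le1$ supported in $\Lambda$,
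$$\mathbb E\exp\Big(\pm\sqrt N\int h\,dL\Big)\le C.$$
This holds because $\mu(\Lambda)\le C/N$, $\delta\sqrt N\le1$, and $e^x-1-x\le x^2$ on $[-1,1]$.

Let $S_\Lambda$ be the supremum of the absolute partial integrals over $\Lambda$, divided by $1+\max_{p\in\Lambda}|y_p|$. Conditioning on the weights and using Cairoli's or Doob's inequality gives $\|S_\Lambda\|_k\le CkN^{-1/2}$. There are at most $4N$ lines, so the choice $k=\log N$ gives $\|\max_\Lambda S_\Lambda\|_2\le CN^{-1/2}\log N$. Cauchy–Schwarz finishes the proof. ∎

It remains to bound $\mathcal W(\Phi(\xi),\Phi(\zeta))$, where $\xi_p=L^0(C_p)$ and $\zeta_p=\sigma_0W(C_p)$.

## 3. A Gaussian inequality

In this section, functions are evaluated at a standard Gaussian vector $g\in\mathbb R^m$. We write $|\cdot|$ for the Euclidean norm of a vector or tensor.

**Lemma 5.** *Let $H=(H_\alpha)_{\alpha\le d}$ be $C^2$ with polynomially bounded derivatives and $\sum_\alpha|H_\alpha|\le1$. Let $k\in\{1,2\}$, let $R_\alpha$ be $k$-tensor fields in the Gaussian Sobolev space $W^{k,2}$, and put $B=\max_\alpha\max_{0\le j\le k}|\nabla^jR_\alpha|$. For $0<\tau<1$,*
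$$\Big|\sum_\alpha\mathbb E\langle\nabla^kH_\alpha,R_\alpha\rangle\Big|\le C\Big(\log^2(ed)\log\frac e\tau+\sqrt{\tau d}\,\|\nabla H\|_2\Big)\|B\|_2 .$$

*Proof.* Let $g'$ be an independent copy of $g$, and put $P_sh(x)=\mathbb E\,h(sx+\sqrt{1-s^2}g')$. Let $\mathrm{He}_j$ be the $j$th Hermite tensor. For $0\le s<1$ define
$$H^{[j]}_{\alpha,s}(x)=(1-s^2)^{-j/2}\,\mathbb E\big[H_\alpha(sx+\sqrt{1-s^2}g')\,\mathrm{He}_j(g')\big].$$
For $s>0$ this equals $s^{-j}\nabla^jP_sH_\alpha$. We must bound $\eta(1)$, where $\eta(s)=\sum_\alpha\mathbb E\langle P_s\nabla^kH_\alpha,R_\alpha\rangle$. Expansion in Hermite polynomials gives
$$\eta^{(j)}(s)=\sum_\alpha\mathbb E\langle H^{[k+j]}_{\alpha,s},\nabla^jR_\alpha\rangle,\qquad 0\le j\le k,\quad s<1.$$

For deterministic tensors $t_\alpha$ of order $i\le4$, hypercontractivity with exponent $2+\log d$ gives
$$\mathbb E\max_\alpha|\langle \mathrm{He}_i(g'),t_\alpha\rangle|\le C\log^2(ed)\max_\alpha|t_\alpha|.$$
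Apply this conditionally on $g$. Since $\sum_\alpha|H_\alpha|\le1$,
$$|\eta^{(j)}(s)|\le C(1-s)^{-(k+j)/2}\log^2(ed)\,\|B\|_2.\tag{6}$$
Alternatively, leave one derivative on $H$ and use Bessel's inequality in $g'$ for the other $2k-1$. This gives
$$|\eta^{(k)}(s)|\le C(1-s)^{-k+1/2}\sqrt d\,\|\nabla H\|_2\|B\|_2.\tag{7}$$
By Taylor's formula,
$$\eta(1)=\sum_{j<k}\eta^{(j)}(0)+\int_0^1(1-s)^{k-1}\eta^{(k)}(s)\,ds.$$
Use (6) for $s\le1-\tau$ and (7) for $s>1-\tau$. ∎

Now let $S$ be a symmetric $m\times m$ matrix with $S\ge\mathrm{Id}$ and $S_{ii}\le\kappa^2$ for all $i$. Put $|x|_S=|S^{-1/2}x|$, and note that $|x_i|\le\kappa|x|_S$. For a $C^3$ map $\Psi:\mathbb R^m\to\mathbb R^d$ with polynomially bounded derivatives, define
$$A^2=\max_\alpha\Big(|\nabla\Psi_\alpha|_S^2+\sum_i|\nabla\partial_i\Psi_\alpha|_S^2+\sum_{i,j}|\nabla\partial_i\partial_j\Psi_\alpha|_S^2\Big),\qquad A'=\max_\alpha\sum_i|\partial_i^3\Psi_\alpha|.$$

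**Proposition 6.** *Let $G:\mathbb R^d\to\mathbb R$ be smooth with bounded derivatives, and $1$-Lipschitz for $\|\cdot\|_\infty$. Let $D\ge e$ be an upper bound for $m,d,\kappa$ and $\sup\|\nabla^2G\|_{\rm op}$. For $\omega\in W^{2,\infty}(\mathbb R)$,*
$$\Big|\mathbb E\sum_i\omega(g_i)\,\partial_i^3(G\circ\Psi)\Big|\le C\big(\kappa\,(\log D)^4\|A\|_2+\|A\|_2^2+\mathbb EA'\big),$$
*where $C$ depends only on $\|\omega\|_{W^{2,\infty}}$.*

*Proof.* Define
$$T_i=2\int_0^\infty Se^{-tS}e_ie_i^{\top}e^{-tS}\,dt.$$
Differentiating $e^{-tS}e_ie_i^\top e^{-tS}$ in $t$ shows that $T_i+T_i^\top=2e_ie_i^\top$. Therefore
$$\partial_i^2=\sum_{k,l}(T_i)_{lk}\,\partial_l\partial_k.\tag{8}$$
We claim that, for vectors $x,x^1,\dots,x^m$,
$$\sum_i|T_ix|^2\le C(\kappa\log D)^2|x|_S^2,\qquad\Big|\sum_iT_ix^i\Big|^2\le C(\kappa\log D)^2\sum_i|x^i|_S^2.\tag{9}$$

Put $\vartheta(t)=\|S^{1/2}e^{-tS}\|_{\rm op}$. The spectrum of $S$ lies in $[1,D^3]$. Thus $\vartheta(t)^2\le\min(D^3,1/t)$ for all $t>0$, and $\vartheta(t)^2\le e^{-2t}$ for $t\ge1$. It follows that $\int_0^\infty\vartheta^2\le C\log D$.

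For the first claim, write $T_ix=2\int(e^{-tS}x)_i\,Se^{-tS}e_i\,dt$. Apply Minkowski's inequality with the bounds
$$|Se^{-tS}e_i|\le\kappa\vartheta(t),\qquad|e^{-tS}x|\le\vartheta(t)|x|_S.$$
For the second, write $\sum_iT_ix^i=2\int Se^{-tS}z(t)\,dt$, where $z_i(t)=(e^{-tS}x^i)_i$. Then $|z_i(t)|\le\kappa|x^i|_S$ and $\|Se^{-tS}\|_{\rm op}=\vartheta(t/2)^2$. This proves (9).

Put $H=(\nabla G)\circ\Psi$ and $\omega_i=\omega(g_i)$. Then $\sum_\alpha|H_\alpha|\le1$ and $\partial_k(G\circ\Psi)=\sum_\alpha H_\alpha\partial_k\Psi_\alpha$. By (8) and Leibniz's rule,
$$\sum_i\omega_i\partial_i^3(G\circ\Psi)=\sum_\alpha\big(H_\alpha R^0_\alpha+\langle\nabla H_\alpha,R^1_\alpha\rangle+\langle\nabla^2H_\alpha,R^2_\alpha\rangle\big),$$
where
$$R^0_\alpha=\sum_i\omega_i\,\partial_i^3\Psi_\alpha,\qquad R^1_\alpha=\sum_i\omega_i\big((\partial_i^2\Psi_\alpha)e_i+T_i\nabla\partial_i\Psi_\alpha\big),\qquad R^2_\alpha=\sum_i\omega_i\,e_i\otimes T_i\nabla\Psi_\alpha.$$
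The $R^0$ term is bounded by $CA'$. We next check that
$$|\nabla^jR^k_\alpha|\le C\kappa(\log D)A,\qquad k=1,2,\quad0\le j\le k.\tag{10}$$

For $R^2$, derivatives falling on $\Psi$ replace $\nabla\Psi_\alpha$ by $\nabla\partial_j\Psi_\alpha$ or $\nabla\partial_j\partial_{j'}\Psi_\alpha$. A derivative $\partial_j$ falling on $\omega_i$ gives a bounded factor and forces $j=i$, so it creates no additional sum. In each case the first inequality in (9) applies.

For $R^1$, and for derivatives falling on its $\Psi$ factors, use $|x_i|\le\kappa|x|_S$ and the second inequality in (9). The remaining part of $\partial_jR^1_\alpha$ is
$$\omega'(g_j)\big((\partial_j^2\Psi_\alpha)e_j+T_j\nabla\partial_j\Psi_\alpha\big).$$
Its norm is at most $C\kappa(\log D)|\nabla\partial_j\Psi_\alpha|_S$. Summing the squares over $j$ proves (10).

Finally, $|\nabla H|\le D\sqrt{d\|S\|_{\rm op}}\,A\le D^3A$. Apply Lemma 5 with $\tau=D^{-12}$. ∎

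## 4. Derivatives of the lattice scheme

In Sections 4 and 5, $f$ is as in Theorem 1(b).

Consider the sets $E=R\cap\{p:p_1+p_2\in Q\}$, indexed by pairs consisting of a dyadic rectangle $R\subset I$ and a dyadic interval $Q\subset\{0,\dots,2N-1\}$. Each point of $I$ lies in $(n+1)^2(n+2)$ of these sets. For $h\in\mathbb R^I$ put
$$\|h\|_*=\min\Big\{\Big(\sum_Ec_E^2\Big)^{1/2}:h=\sum_Ec_E1_E\Big\}.$$
This is a quotient of a Euclidean norm, hence a Hilbert norm.

For a list $\mathbf q$ of at most two points of $I$, possibly empty or with a repetition, let $\partial_{\mathbf q}$ be the corresponding derivative in $\xi$. Regard gradients in $\xi$ as elements of $\mathbb R^I$, and set
$$Z_{\mathbf q}(\xi)=\max_\alpha\|\nabla\partial_{\mathbf q}\Phi_\alpha(\xi)\|_*.$$

**Proposition 7.** *Let the $\xi_p$ be independent and centred. Suppose that, for each row or column $\Lambda$ and each $k\ge2$,*
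$$\sum_{p\in\Lambda}\mathbb E|\xi_p|^k\le c_kN^{-k/2}.\tag{11}$$
*Then $\|Z_{\mathbf q}\|_k\le C_kn^3$ for all $k\ge2$. The constants depend only on $k,f,\varphi$ and the sequence $(c_j)$.*

*Proof.* Call a field $Y$ *adapted* if $Y_p$ depends only on $(\xi_q)_{q<p}$. For adapted Hilbert-valued $Y$ and $i\in\{1,2\}$,
$$\Big\|\max_r\Big|\sum_{p<r}Y_p\xi_p\Big|\Big\|_k^2+\Big\|\max_l\Big|\sum_{p_1+p_2<l}Y_p\xi_p\Big|\Big\|_k^2\le\frac{C_k}N\sum_{j=0}^{N-1}\max_{p_i=j}\|Y_p\|_k^2.\tag{12}$$
To see this, use the inequalities of Cairoli and Doob to reduce to the full sum. By Rosenthal's inequality, applied conditionally, and (11), the sum over $\{p_i=j\}$ has $L^k$ norm at most $C_kN^{-1/2}\max_{p_i=j}\|Y_p\|_k$. Burkholder's inequality in $j$ then gives (12). The constants do not depend on the Hilbert space.

By (12) and the discrete Gronwall lemma, if $B_r=w_r+\sum_{p<r}f'(U_p)B_p\xi_p$ with $w$ adapted, then
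$$\big\|\max_r|B_r|\big\|_k\le C_k\big\|\max_r|w_r|\big\|_k.\tag{13}$$
The same argument bounds all moments of $\max_r|U_r|$.

*Step 1: scalar derivatives.* Differentiating the scheme gives
$$\partial_{\mathbf q}U_r=\sum_{p<r}(\partial_{\mathbf q}y_p)\xi_p+\sum_{q\in\mathbf q}1_{q<r}\,\partial_{\mathbf q\setminus q}y_q.\tag{14}$$
Here $\partial_{\mathbf q}y_p$ equals $f'(U_p)\partial_{\mathbf q}U_p$ plus a term involving only lower derivatives. By induction, (12), (13) and Hölder's inequality, all moments of $\max_r|\partial_{\mathbf q}U_r|$ and $\max_r|\partial_{\mathbf q}y_r|$ are bounded, uniformly in $N$ and $\mathbf q$.

*Step 2: rectangular increments.* Let $h_r$ be either $\partial_{\mathbf q}y_r$ or $\varphi_r\partial_{\mathbf q}y_r$. Let $X_r$ be the vector consisting of $\varphi_r$ and the $\partial_{\mathbf q'}U_r$ for all sublists $\mathbf q'$ of $\mathbf q$. Then $h_r=\Theta(X_r)$, where
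$$|\nabla\Theta(x)|+|\nabla^2\Theta(x)|\le C(1+|x|)^3.$$
This is where four derivatives of $f$ are used.

For $R=Q_1\times Q_2=[i,i')\times[j,j')$ write
$$\Delta_R^1X=X_{i',j}-X_{i,j},\qquad\Delta_R^2X=X_{i,j'}-X_{i,j},\qquad\Box_RX=X_{i',j'}-X_{i',j}-X_{i,j'}+X_{i,j}.$$
Compare $\Theta(X_{i',j'})$ with $\Theta(X_{i,j}+\Delta^1_RX+\Delta^2_RX)$ to obtain
$$|\Box_Rh|\le C\big(1+\max_r|X_r|\big)^3\big(|\Box_RX|+|\Delta^1_RX||\Delta^2_RX|\big).\tag{15}$$

Fix the two side lengths, and let $R$ range over the dyadic rectangles of that shape. They partition $I$; let $R(p)$ be the one containing $p$. Apply (12) to the first sum in (14), with the vector-valued integrand $(\partial_{\mathbf q'}y_p)e_{R(p)}$. Each term of the second sum in (14) contributes to just one $\Box_R$, and $|\Box_R\varphi|\le C|R|/N^2$. Hence
$$\Big\|\Big(\sum_R|\Box_RX|^2\Big)^{1/2}\Big\|_k\le C_k.$$
Also by (12) and (14),
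$$\|\Delta^i_RX\|_k^2\le C_k\,w_i(Q_i),\qquad w_i(Q)=|Q|/N+\#\{q\in\mathbf q:q_i\in Q\}.$$
Each $w_i$ is a measure of total mass at most $3$. By the inequalities of Minkowski and Hölder,
$$\Big\|\sum_R|\Delta^1_RX|^2|\Delta^2_RX|^2\Big\|_k\le C_k\sum_Rw_1(Q_1)w_2(Q_2)\le 9C_k.$$
There are $(n+1)^2$ shapes, so (15) yields
$$\Big\|\Big(\sum_{R\text{ dyadic}}|\Box_Rh|^2\Big)^{1/2}\Big\|_k\le C_kn.\tag{16}$$

*Step 3: factorization.* The field $X$ vanishes on the axes, so $h$ equals a constant $h_0\in\{0,f(0)\}$ there. For $i<N$, the interval $[0,i)$ is the disjoint union of those dyadic left children $Q$ whose right sibling $Q^+$ contains $i$. Therefore, on $I$,
$$h=h_0+\sum_{Q_1,Q_2\text{ left children}}(\Box_{Q_1\times Q_2}h)\,1_{Q_1^+\times Q_2^+}=:\sum_Rc_R1_R.$$
By (16), the Euclidean norm $|c|$ has $L^k$ norm at most $C_kn$.

Each set $R\cap\{p<r\}$ is a disjoint union of at most $(n+1)^2$ dyadic rectangles. Each dyadic rectangle is contained in at most $(n+1)^2$ dyadic rectangles. By Cauchy–Schwarz, $\|h1_{p<r}\|_*\le(n+1)^2|c|$ for all $r$. Decomposing $[0,l)$ dyadically gives $\|h1_{p_1+p_2<l}\|_*\le\sqrt{n+1}\,|c|$.

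Write $\Phi_\alpha=\sum_p\chi_\alpha(p)y_p\xi_p$, where $\chi_\alpha(p)$ is $1_{p<r}$ or $\varphi_p1_{p_1+p_2<l}$. We have proved
$$\Big\|\max_\alpha\|\chi_\alpha\,\partial_{\mathbf q}y\|_*\Big\|_k\le C_kn^3.\tag{17}$$

*Step 4: gradients.* In the Hilbert space $(\mathbb R^I,\|\cdot\|_*)$,
$$\nabla\partial_{\mathbf q}\Phi_\alpha=\chi_\alpha\,\partial_{\mathbf q}y+\sum_{q\in\mathbf q}\chi_\alpha(q)\nabla\partial_{\mathbf q\setminus q}y_q+\sum_p\chi_\alpha(p)(\nabla\partial_{\mathbf q}y_p)\,\xi_p.$$
The vector $\nabla\partial_{\mathbf q}y_p$ equals $f'(U_p)\nabla\partial_{\mathbf q}U_p$ plus a linear combination of the $\nabla\partial_{\mathbf q'}U_p$ for proper sublists $\mathbf q'$. By Step 1, the scalar coefficients have bounded moments.

Induct on the length of $\mathbf q$. For the components $U_r$, the bound $C_kn^3$ follows from (17), (12), (13) and Hölder's inequality. For the components $M_l$, it then follows from (17) and (12). ∎

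## 5. Proof of Theorem 1(b)

Choose $N=2^n\in(\delta^{-2}/2,\delta^{-2}]$. We first estimate the cost of a single replacement of jumps.

Let $0<\varepsilon\le\delta$, $|\beta|\le1$ and $0<\lambda\le2\varepsilon^{-2}$. Let $\pi$ be a finite measure such that
$$\int x\,d\pi=\beta,\qquad\int x^2d\pi=1+\beta^2,\qquad\pi(|x|\ge y)\le C_0e^{-y^2}\quad(y\ge0).\tag{18}$$
Let $\Gamma_0,\Gamma_1$ be the images of $\lambda\pi$ and $\lambda\mathcal N(\beta,1)$ under $x\mapsto\varepsilon x$. Fix an arbitrary background $\delta$-noise. Add to it an independent centred pure-jump noise with Lévy measure $\Gamma_\theta=(1-\theta)\Gamma_0+\theta\Gamma_1$. Let $\xi^\theta$ be the vector of cell masses of the sum.

**Lemma 8.** *We have $\mathcal W(\Phi(\xi^0),\Phi(\xi^1))\le C\varepsilon\log^{10}(1/\varepsilon)$, where $C$ depends only on $C_0,f,K,\phi$.*

*Proof.* Put $\ell=\log(1/\varepsilon)$, so that $n\le C\ell$. By Kantorovich duality it suffices to compare expectations of $F=G\circ\Phi$, where $0\le G\le1$ and $G$ is $1$-Lipschitz for $\|\cdot\|_\infty$. Convolution with a Gaussian of covariance $\varepsilon^2d^{-1}\mathrm{Id}$ changes $G$ by at most $\varepsilon$. So we may assume that $G$ is smooth with bounded derivatives and $\|\nabla^2G\|_{\rm op}\le C\varepsilon^{-3}$.

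*Interpolation.* The signed measure
$$\varsigma=\mathcal N(\beta,1)-\pi+(\pi(\mathbb R)-1)\delta_0$$
has vanishing moments of orders $0,1,2$. The compensating drift in $\xi^\theta$ does not depend on $\theta$, since $\Gamma_0$ and $\Gamma_1$ have the same first moment. Differentiation of a Poisson expectation in its intensity [12, Ch. 19] gives, for $e(\theta)=\mathbb EF(\xi^\theta)$,
$$e'(\theta)=\lambda\sum_p\mu_p\,\mathbb E\int F(\xi^\theta+\varepsilon xe_p)\,\varsigma(dx).\tag{19}$$
In particular, $|e'(\theta)|\le C\varepsilon^{-2}$.

Set
$$\mathcal K(y)=\tfrac12\int_{x>y}(x-y)^2\varsigma(dx)=-\tfrac12\int_{x\le y}(x-y)^2\varsigma(dx),\qquad\omega(t)=\sqrt{2\pi}\,e^{t^2/2}\mathcal K(\beta+t),$$
where $\sqrt{2\pi}$ is the usual Gaussian normalizing constant. For $h\in C^3$ with polynomially bounded derivatives, Taylor's formula gives
$$\int h\,d\varsigma=\int h'''(y)\mathcal K(y)\,dy=\mathbb E\big[\omega(g_1)h'''(\beta+g_1)\big],\qquad g_1\sim\mathcal N(0,1).\tag{20}$$

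We claim that $\|\omega\|_{W^{2,\infty}}\le C$. On $[-1,1]$ this holds because $\mathcal K''(y)=\varsigma((y,\infty))$ almost everywhere. For $|t|>1$, use the expression for $\mathcal K$ that integrates away from the origin. The Gaussian part of $\varsigma$ contributes $\pm\frac12\int_0^\infty s^2e^{-|t|s-s^2/2}ds$ to $\omega$, which is bounded together with its derivatives. By (18), the contribution of $\pi$ and its first two derivatives are $O(t^2e^{t^2/2-(|t|-1)^2})$. This proves the claim.

List the jumps coming from the intensity $\theta\Gamma_1$. Their number $m$ is Poisson with mean at most $C\lambda$. Denote their cells by $p^1,\dots,p^m$ and their sizes by $\varepsilon(\beta+g_i)$. Conditionally on everything else, $g$ is a standard Gaussian vector, and
$$\Phi(\xi^\theta)=\Psi(g):=\Phi\Big(\xi'+\varepsilon\sum_ig_ie_{p^i}\Big)$$
for a fixed vector $\xi'$. By (19), (20) and the Mecke formula [12, Ch. 4],
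$$\theta\,e'(\theta)=\mathbb E\sum_{i=1}^m\omega(g_i)\,\partial_i^3(G\circ\Psi)(g).\tag{21}$$

*Application of Proposition 6.* Let $B$ be the matrix with entries $B_{iE}=1_E(p^i)$, and put $S=\mathrm{Id}+BB^\top$. We may take $\kappa^2=1+(n+1)^2(n+2)\le C\ell^3$. Since $\|S^{-1/2}B\|_{\rm op}\le1$, every $h\in\mathbb R^I$ satisfies $|(h(p^i))_i|_S\le\|h\|_*$. Consequently
$$A^2\le\varepsilon^2Z_\emptyset^2+\varepsilon^4\sum_iZ_{(p^i)}^2+\varepsilon^6\sum_{i,j}Z_{(p^i,p^j)}^2,\qquad A'\le\kappa\varepsilon^3\sum_iZ_{(p^i,p^i)},\tag{22}$$
with each $Z$ evaluated at $\xi^\theta$.

The Lévy measure of the whole noise has $k$th absolute moment at most $C_k\delta^{k-2}$, and the variance is bounded. Rosenthal's inequality gives
$$\mathbb E|\xi_p^\theta|^k\le C_k(N^{-2}\delta^{k-2}+N^{-k}).$$
Hence (11) holds. It still holds after adding independent $\mathcal N(0,\varepsilon^2)$ variables to at most two prescribed cells. For such a vector, Proposition 7 gives $\mathbb EZ_{\mathbf q}^4\le C\ell^{12}$.

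The density of $\mathcal N(\beta,1)$ with respect to $\mathcal N(0,1)$ has $L^2$ norm at most $\sqrt e$. By Cauchy–Schwarz, $\mathbb EZ_{\mathbf q}^2\le C\ell^6$ also holds when the added variables have law $\mathcal N(\varepsilon\beta,\varepsilon^2)$. The one- and two-point Mecke formulas, applied to (22), now give
$$\mathbb EA^2\le C\ell^6\big(\varepsilon^2+\varepsilon^4\lambda+\varepsilon^6(\lambda+\lambda^2)\big)\le C\varepsilon^2\ell^6,\qquad\mathbb EA'\le C\varepsilon\ell^{9/2}.$$

Apply Proposition 6 conditionally in (21), with $D=m+C\varepsilon^{-4}$. We have $\mathbb E\log^8D\le C\ell^8$. By Cauchy–Schwarz,
$$\theta|e'(\theta)|\le C\,\ell^{3/2}\cdot\ell^4\cdot\varepsilon\ell^3\le C\varepsilon\ell^9.$$
Integrate this bound over $[\varepsilon^3,1]$, and use $|e'|\le C\varepsilon^{-2}$ on $[0,\varepsilon^3]$. ∎

We now sum over scales. Put $\varepsilon_j=2^{-j-2}\delta$ for $j\ge0$, and let $\nu_j$ be the restriction of $\nu$ to $\{2\varepsilon_j<|z|\le4\varepsilon_j\}$. These measures sum to the Lévy measure of $L^0$.

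Fix $j$ with $\nu_j\ne0$, and let $m_1,m_2$ be its first two moments. Then $m_2\le2$ and $\varepsilon_j|m_1|\le m_2/2$. For $i\ge j$ we can therefore define $\beta_i\in[-1,1]$ and $\lambda_i$ by
$$\frac{\beta_i}{1+\beta_i^2}=\frac{\varepsilon_im_1}{m_2},\qquad\lambda_i=\frac{m_2}{\varepsilon_i^2(1+\beta_i^2)}.$$
The measure $\Gamma^{(i)}=\lambda_i\mathcal N(\varepsilon_i\beta_i,\varepsilon_i^2)$ also has moments $m_1,m_2$. Lemma 8 applies, with an absolute constant $C_0$, to the following pairs $(\Gamma_0,\Gamma_1)$.

- The pair $(\nu_j,\Gamma^{(j)})$, with $\varepsilon=\varepsilon_j$. Here $\pi$ is supported in $\{2<|x|\le4\}$ and has mass at most $1/2$.
- The pair $(\Gamma^{(i+1)},\Gamma^{(i)})$, with $\varepsilon=\varepsilon_i$. Here $\pi=(\lambda_{i+1}/\lambda_i)\,\mathcal N(\beta_{i+1}/2,1/4)$ and $\lambda_{i+1}/\lambda_i\le8$.

As $i\to\infty$, the centred cell masses with Lévy measure $\Gamma^{(i)}$ converge in law to independent $\mathcal N(0,m_2\mu_p)$ variables. The lattice is fixed, $\Phi$ is continuous, and $\mathcal W$ metrizes weak convergence on $\mathbb R^d$. So, in the presence of any background $\delta$-noise, replacing $\nu_j$ by Gaussian white noise of the same variance costs at most $C\sum_{i\ge j}\varepsilon_i\log^{10}(1/\varepsilon_i)$.

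Do this successively for $j=0,1,\dots$. The background is always a $\delta$-noise, and the cell masses converge in law to $\zeta$. Hence
$$\mathcal W(\Phi(\xi),\Phi(\zeta))\le C\sum_{i\ge0}(i+1)\,\varepsilon_i\log^{10}(1/\varepsilon_i)\le C\delta\log^{10}(1/\delta).$$
Together with Lemmas 3 and 4, this proves (b). ∎

## 6. Proof of Theorem 1(c)

We use the following theorem of Sakhanenko [15]. Suppose $Y_1,\dots,Y_N$ are independent and centred, and $\lambda\mathbb E|Y_i|^3e^{\lambda|Y_i|}\le\mathbb EY_i^2$ for some $\lambda>0$ and all $i$. Then they can be coupled with independent centred Gaussian variables $Y_i'$ of the same variances so that
$$\mathbb E\exp\Big(c\lambda\max_k\Big|\sum_{i\le k}(Y_i-Y_i')\Big|\Big)\le1+\lambda\Big(\sum_i\mathbb EY_i^2\Big)^{1/2},$$
where $c>0$ is an absolute constant.

Now take $N=2^n\in(\delta^{-1}/2,\delta^{-1}]$, and put $s_p^2=\mathbb E\xi_p^2\le C\delta^2$. The bound on the jumps gives
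$$\mathbb E\cosh(\xi_p/\delta)-1\le e^{s_p^2/\delta^2}-1\le Cs_p^2/\delta^2.$$
Since $|x|^3e^{|x|/2}\le C(\cosh x-1)$, we obtain $\mathbb E|\xi_p|^3e^{|\xi_p|/(2\delta)}\le C\delta s_p^2$.

Take deterministic weights $h_p$ on a column $\{p_1=j\}$, and put $h^*=1+\max_p|h_p|$. Sakhanenko's theorem applies to the $h_p\xi_p$ with $\lambda=c'/(\delta h^*)$. It gives a coupling of this column of $\xi$ with the same column of $\zeta$ such that
$$\mathbb E\max_k\Big|\sum_{p_1=j,\,p_2<k}h_p(\xi_p-\zeta_p)\Big|^2\le C(h^*\delta\log N)^2.\tag{23}$$
Coordinates with zero weight are sampled independently. The bound remains true if we use the coupling for the weights rounded to $N^{-1}\mathbb Z$. Only countably many couplings are then needed, so the choice is measurable.

Construct the columns successively. Given the earlier columns, use this coupling with $h_p=y_p(\xi)$, which is already determined. The conditional marginals never depend on the past, so $\xi$ and $\zeta$ have the required laws.

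Let $\Delta_j\in\mathbb R^d$ be the contribution of column $j$ to $\Phi(\xi)-\Phi(\zeta)$. These vectors are martingale differences. By summation by parts for the weights $\varphi_p$, the norm $\|\Delta_j\|_\infty$ is at most a constant times the largest absolute partial sum, along the column, of
$$y_p(\xi)(\xi_p-\zeta_p)+\big(y_p(\xi)-y_p(\zeta)\big)\zeta_p.$$
By (23), Lemma 4 and Doob's inequality,
$$\mathbb E\|\Delta_j\|_\infty^2\le C\delta^2\log^2N+\frac CN\max_{p_1=j}\mathbb E|U_p(\xi)-U_p(\zeta)|^2.$$
By orthogonality, the maximum is at most $\sum_{i<j}\mathbb E\|\Delta_i\|_\infty^2$. Gronwall's lemma gives $\sum_j\mathbb E\|\Delta_j\|_\infty^2\le C\delta\log^2N$.

Finally, the $2$-smoothness of $\ell^k$ with $k=\log d$ (see [14]) gives
$$\mathbb E\Big\|\sum_j\Delta_j\Big\|_\infty^2\le C\log d\,\sum_j\mathbb E\|\Delta_j\|_\infty^2\le C\delta\log^3N.$$
Lemmas 3 and 4 complete the proof. ∎

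## 7. Proofs of Theorem 1(a) and Corollary 2

Put $w=\mathcal W(u^L,u^W)$. It suffices to show that $\rho\le Cw$ when $w$ is below a fixed small constant. For any fixed bounded functional that is Lipschitz in the uniform norm on $K$, its expectations at $u^L$ and $u^W$ differ by at most $Cw$.

Choose a small backward light cone $\mathcal C=[0,r^*]\cap\{q_1+q_2\ge1\}$ inside $K$. For a field $u$, extended by zero to negative times, and for $0\le s\le r_1^*$ and $0\le y\le1$, put
$$A_s=\int_{\mathcal C\cap\{q_1\le s\}}\big(1+|f(u)|^3\big)\,d\mu,\qquad Z_s=\exp\big(iy\,u(s,r_2^*)-A_s\big).$$
Define
$$F_0(u)=Z_{r_1^*}-1+\int_0^{r_1^*}Z_s\,dA_s,\qquad F_k(u)=\int_{\mathcal C}Z_{q_1}f(u(q))^k\mu(dq),\quad k=1,2.$$

These functionals are bounded, since $\int e^{-A}dA\le1$. They are also Lipschitz. Indeed, along a segment $u+th$ with $\|h\|_\infty\le1$, the $t$-derivatives of $f(u)$, $f(u)^2$ and $|f(u)|^3$ are bounded by $C(1+|f(u)|^3)$. The derivative of $Z_s$ is therefore bounded by $C(1+A_s)e^{-A_s}$, and $\int(1+A)e^{-A}dA\le2$.

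Let $e_k(y)=\mathbb EF_k(u^W)$. The field $u^W$ is continuous and vanishes at time zero. Hence $e_k(0)/\mu(\mathcal C)\to f(0)^k$ for $k=1,2$ as the cone shrinks. Fix $\mathcal C$ so that the real numbers $e_1(0)$ and $e_2(0)$ are nonzero. By continuity, fix $y>0$ so that $ie_1(y)$ and $e_2(y)$ are linearly independent over $\mathbb R$. These choices do not depend on $L$.

*Jumps.* Put $3c_1=\mathbb E\int_{\mathcal C}(1\wedge|f(u^W)|)\,d\mu>0$. For small $w$, the same expectation for $u^L$ is at least $2c_1$. With $c_2=c_1/\mu(\mathcal C)\le1$, the predictable set
$$E=\{q\in\mathcal C:|f(u^L(q-))|\ge c_2\}$$
thus satisfies $\mathbb E\mu(E)\ge c_1$.

Let $N_x$ count the jumps of $L$ in $E$ with $|z|>x$. The compensation formula gives $\mathbb EN_x\ge c_1\bar\nu(x)$. Also, $N_x$ is dominated by a Poisson variable of mean $\mu(\mathcal C)\bar\nu(x)$. The second-moment inequality therefore gives
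$$\mathbb P(N_x\ge1)\ge c\min\{1,\bar\nu(x)\}.$$
On this event, $u^L$ has increments over shrinking rectangles whose limit exceeds $c_2x$ in absolute value. Its uniform distance from every continuous function is then at least $c_2x/4$. Integrating over $x\in(0,1)$ gives
$$J\le Cw.$$

*Drift and variance.* Delete the jumps of $L$ larger than $1$. This leaves $b$ and $\sigma^2$ unchanged. By (5), the new solution $u$ still satisfies $\mathcal W(u,u^W)\le Cw$. Using (5) with $\delta=2J$ (the case $J=0$ is trivial),
$$\int_{|z|\le1}|z|^3\nu(dz)\le2J\sigma^2+J.$$
Thus the exponent $\psi$ of the truncated noise satisfies
$$\big|\psi(x)-ibx+\tfrac12\sigma^2x^2\big|\le Cw(1+\sigma^2)|x|^3.$$

Itô's formula for $Z_s$, in the filtration indexed by $q_1$, gives
$$\mathbb EF_0(u)=\mathbb E\int_{\mathcal C}Z_{q_1}\,\psi\big(yf(u(q))\big)\,\mu(dq).$$
The local martingale here is a martingale, because $F_0$ is bounded uniformly in its terminal time, $\psi$ has quadratic growth, and $|||u|||<\infty$. For $W$, the same identity reads $e_0(y)=-\frac12y^2e_2(y)$.

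Subtract the two identities and use $\int_{\mathcal C}|Z_{q_1}||f(u)|^3d\mu\le1$. This gives
$$\big|iy\,b\,e_1(y)-\tfrac12y^2(\sigma^2-1)\,e_2(y)\big|\le Cw\,(1+|b|+\sigma^2).$$
By linear independence,
$$|b|+|\sigma^2-1|\le Cw\,\big(1+|b|+|\sigma^2-1|\big).$$
For small $w$, the last two terms can be absorbed on the left. Hence $\rho\le Cw$, which proves (a). ∎

*Proof of Corollary 2.* Theorem 1(c) gives $1\Rightarrow3$; when $\rho=0$ the noise is $W$. Uniform convergence implies Skorokhod convergence, so $3\Rightarrow2$.

Skorokhod convergence to a continuous limit is uniform. By Skorokhod's representation theorem, condition 2 therefore gives $\mathcal W(u^{L_n},u^W)\to0$. Theorem 1(a) then gives condition 1.

For the noises of [7], put $\Lambda(\kappa)=\int_{|z|>\kappa}z^2\nu(dz)$. Then $|b|\le\Lambda(1)=1-\sigma^2$. For $0<\kappa\le1$,
$$\rho\le2\Lambda(1)+\kappa+\Lambda(\kappa)/\kappa.$$
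Conversely, if $\rho<\kappa\le1$, then $\Lambda(\kappa)\le\Lambda(1)+\bar\nu(\kappa)\le\rho+\rho/\kappa$. Thus $\rho(L_n)\to0$ is equivalent to (2). ∎
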